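# The Mott Phase of the Hubbard Model down to the Bandwidth: a Cluster Expansion in High Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract:**

The half-filled Hubbard model on the $d$-dimensional hypercubic lattice, with hopping $t$ and repulsion $U$, is proved to be an insulator for $U>(1+\epsilon)4dt$, for every $\epsilon>0$ and every sufficiently large finite $d$. The charge gap is at least $U-(1+\epsilon)4dt$. The Green's function and all other charged correlations decay exponentially, uniformly in the volume and down to zero temperature. The best previous rigorous threshold was $U>4(1+\sqrt2)dt$. No assumption on magnetic order is needed, and the constants that locate the edges of the Mott plateau are asymptotically optimal.

## 1. Introduction

The Hubbard model [1] describes the competition between hopping and on-site repulsion. At half filling, strong repulsion should produce an insulator whatever the spins do. In one dimension this follows from the exact solution [2]. In higher dimensions the spin degeneracy of the atomic limit obstructs perturbation theory, and the standard rigorous cluster expansion stops at temperatures of order $t^2/U$ [3].

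Ziegler [4] proposed to estimate the hopping expansion without determining the magnetic state. He obtained exponential decay of the Green's function for $U>4dt$, with inverse decay length at least $\log(U/4dt)$. His derivation is not a proof, and it places the edges of the half-filled phase at their atomic values, which is incorrect (Sect. 2).

A volume-independent charge gap was recently proved by Grover [5], with a winding argument related to [6]. His theorem holds on any graph. On the hypercubic lattice it requires $U>4(1+\sqrt2)dt\approx9.66\,dt$. It gives the gap $[(U-4dt)^2-32d^2t^2]^{1/2}$ and any decay rate below $\log[U/4(1+\sqrt2)dt]$. Néel order has also been proved recently, for sufficiently large unspecified $U/t$ [7].

Here we remove the factor $1+\sqrt2$ in high dimensions. As in [5], Hölder's inequality eliminates the unknown spin background. Two further ingredients are needed.

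* We sum all lattice paths with the same endpoints before taking norms. The spins then act like classical vectors. This is a multiplicative form of the product-state approximation on graphs of high degree [8]; see [9] for a related limit for bosons.
* That cancellation fails where a path returns to its own past. Such returns are small because of Fermi statistics. We stop the path there and continue with an interpolation of the kind used in constructive field theory [10].

The required dimension is large, and we do not estimate it. We do not improve the threshold of [5] for $d=2,3$, and we do not go below $U=4dt$.

Sect. 2 defines the model and states the results. Sect. 3 constructs the expansion, and Sect. 4 estimates it. The inequality for sums over paths is proved in the Appendix.

## 2. The Hubbard Model

Let $\Lambda$ be a finite subset of $\mathbb Z^d$, or a discrete torus with sides at least 3. The Hamiltonian is

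$$H=-\sum_{x,y,\sigma}t_{xy}c^\dagger_{x\sigma}c_{y\sigma}+U\sum_x n_{x\uparrow}n_{x\downarrow}.\tag{1}$$

The amplitudes $t_{xy}=\overline{t_{yx}}$ vanish unless $x,y$ are nearest neighbors, and $|t_{xy}|\le t$. Let $N$ be the particle number and $E(N)$ the lowest energy at given $N$. For $0<\mu<U$ put

$$K=H-\mu(N-|\Lambda|),\qquad Z={\rm Tr}\,e^{-\beta K},\qquad \mu_*=\min\{\mu,U-\mu\}.\tag{2}$$

Our $\mu$ has the opposite sign to that of [4]. We write $\langle\cdot\rangle$ for the Gibbs state and $B(\tau)=e^{\tau K}Be^{-\tau K}$. An operator $A$ has *charge* $q$ if $[N,A]=qA$.

In the atomic limit $K_0$, an empty site costs $\mu$ and a doubly occupied site costs $U-\mu$. Split $c_\sigma=u_\sigma+v_\sigma$, with $u_\sigma=c_\sigma(1-n_{-\sigma})$ and $v_\sigma=c_\sigma n_{-\sigma}$. Then

$$[K_0,u_\sigma]=\mu u_\sigma,\qquad [K_0,v_\sigma]=-(U-\mu)v_\sigma .\tag{3}$$

A rough argument suggests the result. A frozen classical spin transmits one spin component of an electron through the empty state and the other through the doubly occupied state. Either channel has a propagator bounded by $1/\mu_*$, so the sum over walks converges for $2dt<\mu_*$. For quantum spins the two channels are not exclusive. Bounding them separately, with amplitude $\sqrt2\,t$ for pair creation, gives the factor $1+\sqrt2$.

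For numbers $a_1,\dots,a_d\ge0$ define the distance $\rho(x,y)=\sum_i a_i|x_i-y_i|$, taken periodically on a torus.

**Theorem.** *For every $\epsilon\in(0,1)$ there are $\delta,\theta>0$, depending only on $\epsilon$, with the following property. Suppose that $\beta\mu_*\ge2/\theta$ and*

$$2t\sum_{i=1}^d e^{a_i}\le(1-\epsilon)\mu_*,\qquad t\max_i e^{a_i}\le\delta\mu_* .\tag{4}$$

*Let $A$ act on the sites $X$ and have nonzero charge, and let $B$ act on the sites $Y$. Then for $0\le\tau<\beta$*

$$|\langle B(\tau)A\rangle|\le C_1e^{|X|}\|A\|\|B\|\,e^{-\rho(X,Y)-\theta\mu_*\min\{\tau,\beta-\tau\}},\tag{5}$$

*where $C_1$ depends only on $\epsilon$ and on an upper bound for $\max_i a_i$.*

**Corollary.** *For every $\epsilon\in(0,1)$ there is $d_0$ such that the following holds for $d\ge d_0$. Put $\lambda=2dt/(1-\epsilon)$ and assume $\lambda\le\mu\le U-\lambda$. Then every ground state of $K$ has $N=|\Lambda|$. In particular,*

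$$E(|\Lambda|+1)+E(|\Lambda|-1)-2E(|\Lambda|)\ \ge\ U-\frac{4dt}{1-\epsilon}.\tag{6}$$

*For $\beta\mu_*$ above a constant depending only on $\epsilon$, the Green's function $G(x,y)=\langle c_{y\sigma}(\tau)c^\dagger_{x\sigma}\rangle$ obeys*

$$|G(x,y)|\le C_2\Big(\frac{\lambda}{\mu_*}\Big)^{|x-y|_1},\qquad |G(x,y)|\le C_2\Big(1+\frac{\epsilon\mu_*}{4\sqrt d\,t}\Big)^{-|x-y|_2},\tag{7}$$

*with $C_2$ independent of $\Lambda,\beta,\tau,x,y$.*

At $\mu=U/2$, the first bound in (7) gives the rate claimed in [4], up to $\log(1-\epsilon)$. The second gives a Euclidean rate that exceeds it by at least $\log(\epsilon\sqrt d/2)$.

The constant $2d$ in $\lambda$ cannot be lowered. Take an even torus with $t_{xy}=t$, and fix $\mu<2dt$. As $U\to\infty$ we have $E(|\Lambda|)\to0$, because hopping has no matrix elements between singly occupied states. The polarized state with one hole [11] gives $E(|\Lambda|-1)\le-2dt$. Thus for large $U$ the ground state of $K$ is not half filled. Particle-hole symmetry gives the same conclusion at the upper edge.

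## 3. Construction of the Cluster Expansion

We set $\mu_*=\|A\|=\|B\|=1$. If $A$ has charge $q$, we may assume that $B$ has charge $-q$. An integer $m$ will be chosen large depending on $\epsilon$, and then $\delta$ small depending on $m$. The letter $C$ denotes absolute constants.

Put $\theta=1/(2m^2)$. Divide the time circle into $\lfloor\beta/m^2\rfloor\ge4$ intervals of equal length $\ell$, and set

$$r=e^{m^{3/2}},\qquad \eta=r^{-2}.\tag{8}$$

Note that $m^2\le\ell\le2m^2$, and that (4) implies $t\sqrt{2d}\le\sqrt\delta$.

Fermi statistics enters through the bound

$$\Big\|\sum_y f_yo_y\Big\|\le\Big(\sum_y|f_y|^2\Big)^{1/2},\tag{9}$$

where $o_y$ is $c_{y\sigma}$, $u_{y\sigma}$, $v_{y\sigma}$ or an adjoint. It follows from $O^\dagger O\le\{O,O^\dagger\}$ and $\{o_y,o_y^\dagger\}\le1$.

### Clusters

A *cell* $(x,k)$ is the site $x$ during the $k$-th time interval. To order operators unambiguously, we split each grid time into three consecutive instants, with no evolution between them. The first belongs to the earlier cell and the last to the later cell. The *middle instant* belongs to neither.

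A *cluster* $\omega$ consists of the following data.

1. A nonempty set $D$ of cells. The other cells are *free*. A *face* is a site and a grid time at which exactly one of the two adjacent cells lies in $D$.
2. Complex numbers $s_{x,k}$ with $|s_{x,k}|\le r$, equal to 1 on free cells. They define $K_s$ by replacing $t_{xy}$ with $s_{x,k}s_{y,k}t_{xy}$ in the $k$-th interval.
3. An ordered list of nonzero *insertions* $O_j$ of definite charge, placed at given times.
   * Away from middle instants, an insertion acts only on sites whose current cell lies in $D$.
   * At a middle instant, an insertion commutes with all $n_x=n_{x\uparrow}+n_{x\downarrow}$. Either it acts only on sites with both adjacent cells in $D$, or it is the projector $P_x$ onto $n_x=1$ at a face. Such a face is called *sealed*.
4. Possibly one *tip*. This is an operator $\sum_yf_yc_{y\sigma}$ or $\sum_yf_yc^\dagger_{y\sigma}$ at a time off the grid. The sum runs over the neighbors of a *base site* whose current cell lies in $D$. We require $|f_y|\le t$ if the current cell of $y$ is free, and $|f_y|\le rt$ otherwise.

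The total charge of the insertions and the tip must equal $q$. The value of the cluster is

$$F(\omega)=Z^{-1}\,{\rm Tr}\,\mathcal T\Big[e^{-\int_0^\beta K_s}\,B\prod_jO_j\cdot{\rm tip}\Big].\tag{10}$$

Here $\mathcal T$ is fermionic time ordering, and $B$ stands at time $\tau$, in the interval $k_B$. The left side of (5) is $|F(\omega_0)|$, where $\omega_0$ has $D=X\times\{0\}$, $s\equiv1$ and the single insertion $A$.

For small $\delta$ we have

$$|F(\omega)|\le e^{2^{-m}|D|}\prod_j\|O_j\| .\tag{11}$$

To see this, expand (10) in $K_s-K$. Hölder's inequality with exponents $\beta/\tau_i$ gives

$$\Big|{\rm Tr}\prod_i X_ie^{-\tau_iK}\Big|\le Z\prod_i\|X_i\|\qquad\text{whenever}\quad\sum_i\tau_i=\beta .$$

Summing the series produces the factor $\exp\int\|K_s-K\|$. By (9), each cell of $D$ contributes at most $4\ell(r^2+1)\sqrt\delta\le2^{-m}$ to this integral. A tip has norm at most $r\sqrt\delta\le1$. This proves (11).

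A cluster is *terminal* if $D$ contains a cell $(x,k)$ with $|k-k_B|\le1$ and with $x$ at most $m+1$ lattice steps from $Y$. Differences of time indices are taken around the circle. The moves below are applied only to nonterminal clusters, so they never meet $B$.

**Lemma 1.** *A nonterminal cluster without a tip has $F=0$ if $s=0$ on $D$ and all faces are sealed.*

*Proof.* Let $Q$ be the sum of $n_x-1$ over the sites whose current cell lies in $D$. It is conserved by $K_s$, by $B$ and by insertions at middle instants. It does not jump at grid times, since sites entering or leaving $D$ are projected onto $n_x=1$. Every other insertion shifts $Q$ by its charge. The total shift around the circle is $q\ne0$, so the trace vanishes. ∎

### Two identities

Put

$$b_{y\sigma}=\sum_{y'}t_{yy'}s_{y'}c_{y'\sigma},\qquad \tilde b_{y\sigma}=\sum_{y'}t_{y'y}s_{y'}c^\dagger_{y'\sigma},$$

with $s$ taken at the current time. Let $J=[\tau_-,\tau_+]$ consist of one or two consecutive free cells of $y$. During $J$, the commutator of the hopping term with an odd operator $o$ at $y$ is

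$$\sum_{\sigma'}\big(\{o,c^\dagger_{y\sigma'}\}b_{y\sigma'}-\{o,c_{y\sigma'}\}\tilde b_{y\sigma'}\big).$$

Using (3), integrate the equation of motion of $u$ forward in time and that of $v$ backward. If no other operator is inserted on $y$ during $J$, we obtain, inside (10) and for $\tau'\in J$,

$$\begin{aligned}c_{y\sigma}(\tau')={}&e^{-\mu(\tau_+-\tau')}u_{y\sigma}(\tau_+)+e^{-(U-\mu)(\tau'-\tau_-)}v_{y\sigma}(\tau_-)\\&+\int_Jd\tau''\Big[\sum_{\sigma'}\big(g_v(1-\Pi_y)-g_u\Pi_y\big)_{\sigma\sigma'}\,b_{y\sigma'}+(g_u+g_v)\,u_{y\sigma}v_{y,-\sigma}\,\tilde b_{y,-\sigma}\Big](\tau'').\end{aligned}\tag{12}$$

The kernels are

$$g_u=1_{\tau''>\tau'}\,e^{-\mu(\tau''-\tau')},\qquad g_v=1_{\tau''<\tau'}\,e^{-(U-\mu)(\tau'-\tau'')},$$

and the operator-valued $2\times2$ matrix $\Pi$ satisfies

$$\Pi_{\sigma\sigma'}=\{u_\sigma,u^\dagger_{\sigma'}\},\qquad(1-\Pi)_{\sigma\sigma'}=\{v_\sigma,v^\dagger_{\sigma'}\}.\tag{13}$$

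The entries in (13) commute with $n_y$ and have norm at most 1. We call them *normal* vertices, and we call $u_\sigma v_{-\sigma}$ an *anomalous* vertex. The corresponding formula for $c^\dagger$ follows from $c\leftrightarrow c^\dagger$, which exchanges $\mu$ and $U-\mu$ and preserves all our hypotheses.

If instead $s=0$ on the cells of $J$, the site is isolated. Operators on $y$ that commute with $n_y$ can then be moved freely within $J$. By (3), $u$ and $v^\dagger$ can be moved forward, and $v$ and $u^\dagger$ backward. Moving one of them by a time $\Delta$ produces a factor at most $e^{-\Delta}$.

The second identity compares these two situations. Give some newly added cells of $D$ the factor $s=\zeta$, keeping the insertions and the tip fixed. The value $F(\zeta)$ is entire, so

$$F(1)-F(0)=\frac1{2\pi i}\oint_{|\zeta|=r}\frac{F(\zeta)\,d\zeta}{\zeta(\zeta-1)} .\tag{14}$$

The right side is a combination of cluster values with coefficients of total modulus at most $1/(r-1)$.

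### The three moves

Moves A and B apply to clusters without a tip, and Move C to clusters with a tip.

**Move A: switching off a cell.** Take $(x,k)\in D$ with $s=s_{x,k}\neq0$. Replace $s$ by $\xi s$ and write

$$F_{\xi=1}=F_{\xi=0}+\int_0^1\partial_\xi F\,d\xi .$$

The derivative inserts $s\sum_\sigma(c^\dagger_{x\sigma}b_{x\sigma}+\tilde b_{x\sigma}c_{x\sigma})$, integrated over the cell. Each of its four terms consists of an insertion of norm 1 at $x$ and a tip.

**Move B: sealing a face.** At an unsealed face insert

$$1=P+u_\uparrow u_\uparrow^\dagger+v_\uparrow^\dagger v_\uparrow .$$

The first term seals the face. In the other two, add the adjacent free cell to $D$ and apply (14) to it. At $\zeta=0$, move one of the two factors to the far end of the new cell, leaving the other at its near end. Use the left factor if the new cell is the later one, and the right factor otherwise. This gains $e^{-\ell}$.

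**Move C: following the tip.** Let the tip have base site $y_0$, time $\tau_0$ and spin $\sigma_0$. By symmetry we may assume that it consists of annihilation operators. Let $\tau_*$ be the grid time nearest to $\tau_0$, and call $[\tau_*-\ell,\tau_*+\ell]$ the *window*. By cyclicity of the trace, we may take the time origin outside the window. Let $J_y$ be the union of those cells of $y$ in the window that are free at the start of the move. It is an interval or empty.

At stage $j=1,\dots,m+1$, the current tip is a sum over the neighbors $y_j$ of $y_{j-1}$, at time $\tau_{j-1}$. Split it as follows.

* **(a)** The terms with $\tau_{j-1}\notin J_{y_j}$ are kept together as one insertion. The path stops.
* **(b)** Each other term whose step $y_j-y_{j-1}$ uses a previously used axis becomes an insertion. The path stops.
* **(c)** The remaining terms use a new axis, so $y_j$ has not been visited. If $j=m+1$, they form the new tip, and the path is *complete*. If $j\le m$, apply (12) on $J_{y_j}$. The integral gives a vertex at $y_j$ at a time $\tau_j$, together with the next tip.

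The boundary terms of (12) also stop the path. Those at the ends of the window are kept individually. Those at $\tau_*$ meet a face. They vanish if that face is sealed, since $Pu=0=vP$. Otherwise we move them across the middle instant into the adjacent cell of $D$. There we sum them over $y_j$, obtaining two insertions, one for each time direction.

In each resulting term, we add to $D$ the window cells of every site that has been fixed individually.

For a complete path, apply (14) to the added cells. The new tip acts outside the cube spanned by the $m$ steps. Therefore, at $\zeta=0$, each $y_j$ is isolated during $J_{y_j}$ and carries only its own vertex.

* If some vertex is anomalous, move one of its factors to the more distant end of $J_{y_j}$. This gains $e^{-\ell/2}$.
* If all vertices are normal, move them to the middle instant of $\tau_*$. Let $\hat F(\zeta)$ be the value with the vertices placed there. Since $\hat F(0)=F(0)$,

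$$F(1)=\hat F(1)+[F(1)-F(0)]-[\hat F(1)-\hat F(0)].\tag{15}$$

We represent both brackets by (14).

Finally we collect the terms $\hat F(1)$. Fix the set of $m$ steps, and the time $\tau_m$ and spin $\sigma_m$ of the new tip. All $m!$ orderings of the steps then have the same tip and the same $K_s$. Add the window cells of the whole cube, except those of $y_0$, to $D$. The sum over orderings is a single cluster, with the insertion

$$R=\sum_{\rm orderings}f_{y_1}t_{y_1y_2}\cdots t_{y_{m-1}y_m}\,(V_{y_1}\cdots V_{y_m})(\tau_0\sigma_0,\tau_m\sigma_m)\tag{16}$$

at the middle instant of $\tau_*$. Here

$$V_y=1_{J_y}\big[g_v(1-\Pi_y)-g_u\Pi_y\big]1_{J_y}$$

is an integral operator on $\mathcal K=L^2({\rm window};\mathbb C^2)$, whose entries are operators on the site $y$.

## 4. Estimation of the Expansion

### Sums over orderings

Consider the cube of subsets of $\{1,\dots,n\}$. Attach a number of modulus at most 1 to each edge. To each subset $S$ other than the bottom and the top, attach a qubit with Pauli matrices $\Sigma_S^\alpha$, where $\Sigma_S^0=1$, and an operator

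$$V_S=\sum_{\alpha=0}^3z_S^\alpha\otimes\Sigma_S^\alpha .$$

The $z_S^\alpha$ act on a Hilbert space $\mathcal K$. Assume that, for some $h\ge1$,

$$\Big\|z^0_S+\sum_{\alpha=1}^3\nu_\alpha z_S^\alpha\Big\|\le1\quad(\nu\in\mathbb R^3,\ |\nu|\le1),\qquad\|z_S^\alpha\|^2_{\rm HS}\le h .\tag{17}$$

Let $\mathcal R$ be the average, over the $n!$ increasing paths from bottom to top, of the ordered product of the edge numbers and the $V_S$. For $\phi,\psi\in\mathcal K$, the partial matrix element $\mathcal R_{\phi\psi}$ is an operator on the qubits. Let $\mathcal N_h(n)$ be the supremum of its numerical radius over all such systems and all $\|\phi\|,\|\psi\|\le1$. For given vectors of norm at most 1 we then have $\|\mathcal R_{\phi\psi}\|\le2\mathcal N_h(n)$.

**Lemma 2.** *For every $g>1$ there is $p$ such that $\mathcal N_h(n)\le(2h)^pg^n$ for all $n,h\ge1$.*

The proof is in the Appendix. To apply the lemma to (16), note that $R$ commutes with every $n_y$, so we may fix these numbers. Each site is then a qubit, or acts as a scalar, in which case we give it a dummy qubit.

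Replacing the Pauli matrices of a site by $\nu$ amounts to taking the expectation of $\Pi_y$ in a state of that site. By (13), this gives a $2\times2$ matrix $\bar\Pi$ with $0\le\bar\Pi\le1$. On an eigenvector of $\bar\Pi$ with eigenvalue $w$, the operator $V_y$ becomes the restriction to $J_y$ of convolution with $(1-w)g_v-wg_u$. This kernel has $L^1$ norm at most 1. Thus (17) holds with $h=2\ell$.

The rows and columns of the kernels $z_y^\alpha$ also have $L^2$ norm at most 1. Fix $y_1$ and expand the first and last vertices of (16) in Pauli matrices. Each of the 16 terms contains a matrix element $\mathcal R_{\phi\psi}$ for a cube of dimension $m-1$. Hence

$$\|R\|\le32\,m!\,t^m\,\mathcal N_{2\ell}(m-1).\tag{18}$$

### Weights

Let $n_{\rm f}$ be the number of unsealed faces, and put

$$\rho(D)=\min_{(x,k)\in D}\big[\rho(x,Y)+|k-k_B|\big].$$

Define

$$W(\omega)=\eta^{\chi}\prod_j\|O_j\|\,\exp\Big[2^{-m}(|D|+n_{\rm f})+4\ell\eta\sum_{(x,k)\in D}|s_{x,k}|-\rho(D)\Big],\tag{19}$$

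where $\chi=1$ if there is a tip and $\chi=0$ otherwise. We will show that

$$|F(\omega)|\le C_0W(\omega),\qquad C_0=\eta^{-1}e^{1+(m+1)\max_i a_i}.\tag{20}$$

For terminal clusters this follows from (11).

Each move writes $F(\omega)$ as a linear combination of values $F(\omega')$. Its *cost* is the same combination of the ratios $W(\omega')/W(\omega)$, with the coefficients replaced by their moduli.

Apart from the change in $\rho(D)$, adding one cell multiplies $W$ by at most $e^{4\cdot2^{-m}}$, because $4\ell\eta r\le2^{-m}$ for large $m$. A move adds at most $2^{m+1}$ cells, so this factor is at most $e^8$. A move lowers $\rho(D)$ by at most 1 in the time direction, plus $a_i$ for each individually fixed step along the axis $i$.

**Move A** has cost at most

$$e^{-4\ell\eta|s|}\Big[1+4\ell\eta|s|\int_0^1e^{4\ell\eta\xi|s|}d\xi\Big]=1 .\tag{21}$$

**Move B** has cost at most

$$e^{-2^{-m}}+C(r^{-1}+e^{-\ell})\le1\tag{22}$$

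for large $m$.

**Move C** has three kinds of terms. We first need a crude bound on a single step. The integral in (12) contains six terms, each with a vertex of norm at most 1 and a kernel bounded by $e^{-|\tau_j-\tau_{j-1}|}$ on a half-line. By (4), the sum of $te^{a_i}$ over the possible steps is at most 1. One step therefore costs at most 12, even after including an extra factor $e^{|\tau_j-\tau_{j-1}|/2}$.

*Stopped paths.* The insertion in (a) has norm at most $r\sqrt\delta$, by (9). The two insertions formed from boundary terms at $\tau_*$ have norm at most $\sqrt\delta$. Case (b) has at most $2m$ terms, each of cost at most $\delta$.

Since $\tau_0$ is at distance at least $\ell/2$ from the ends of the window, a boundary term there carries a factor

$$e^{-|\tau_\pm-\tau_{j-1}|}\le e^{-\ell/4}e^{|\tau_{j-1}-\tau_0|/2}.$$

The last factor is covered by the extra factors allowed above. A stopped path has no tip, so it loses the factor $\eta$ in (19). The total cost of the stopped paths is at most

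$$C\eta^{-1}12^m\big(r\sqrt\delta+m\delta+e^{-\ell/4}\big).\tag{23}$$

*Corrections to complete paths.* The contour integrals and the anomalous terms at $\zeta=0$ retain a tip. They cost at most

$$C\,12^m\big(r^{-1}+e^{-\ell/2}\big).\tag{24}$$

*Main terms.* Use (18), integrate over $\tau_m$, and sum over $\sigma_m$. The remaining sum over sets of steps satisfies

$$\sum_{\rm sets}m!\prod_{\rm steps}te^{a_i}\le\Big(2t\sum_ie^{a_i}\Big)^m\le(1-\epsilon)^m .$$

Lemma 2 with $g=1+\epsilon$ bounds the cost by

$$C\ell(4\ell)^p(1-\epsilon^2)^m .\tag{25}$$

Recall that $m^2\le\ell\le2m^2$ and $r=e^{m^{3/2}}$. Thus (24), (25) and the last term of (23) tend to zero as $m\to\infty$. Choosing $m$ large and then $\delta$ small makes the total cost of Move C at most $1/2$. Both choices depend only on $\epsilon$.

### Proof of the Theorem

Let $M$ be the supremum of $|F|/W$ over clusters with a tip. By (11) it is finite for fixed $\Lambda$ and $\beta$. Put $M'=\max\{C_0,M\}$.

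We claim that $|F|\le M'W$ for clusters without a tip. Use induction first on the number of free cells, and then on $n_{\rm f}$ plus the number of cells of $D$ with $s\neq0$. A terminal cluster satisfies the claim. A nonterminal one either vanishes by Lemma 1 or admits Move A or B. These moves have cost at most 1. Every cluster they produce either has a tip or comes earlier in the induction. This proves the claim.

Move C now gives $M\le\max\{C_0,M'/2\}$. Since $M$ is finite, $M\le C_0$, which proves (20).

For the initial cluster, $W(\omega_0)\le e^{|X|-\rho(D)}$ and

$$\rho(D)\ge\rho(X,Y)+\frac{\min\{\tau,\beta-\tau\}}{\ell}-1 .$$

This is (5). ∎

### Proof of the Corollary

For $d\ge1/(2\delta)$, condition (4) holds with all $a_i=0$. Suppose that $K$ has normalized ground states $\psi,\psi'$ with different particle numbers. Take $A=|\psi'\rangle\langle\psi|$, $B=A^\dagger$ and $X=Y=\Lambda$. As $\beta\to\infty$, $\langle B(\beta/2)A\rangle$ tends to the inverse ground-state degeneracy. This contradicts (5). Thus all ground states have the same $N$.

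The same holds when all hoppings are multiplied by $\xi\in[0,1]$. The lowest energy in each sector is continuous in $\xi$, so this value of $N$ is constant. At $\xi=0$ it equals $|\Lambda|$. Taking $\mu=\lambda$ and $\mu=U-\lambda$ gives (6).

The first bound in (7) follows by choosing $e^{a_i}=\mu_*/\lambda$ for all $i$. For the second, let $x\ne y$ and put

$$e^\kappa=1+\frac{\epsilon\mu_*}{4\sqrt d\,t},\qquad a_i=\kappa\,\frac{|x_i-y_i|}{|x-y|_2}.$$

Convexity gives $\sum_i(e^{a_i}-1)\le\sqrt d\,(e^\kappa-1)$. Also $te^\kappa/\mu_*\le1/(2d)+1/(4\sqrt d)$. For large $d$, condition (4) therefore holds with $\epsilon/2$ in place of $\epsilon$, and $\rho(x,y)=\kappa|x-y|_2$. ∎

## 5. Conclusions

In high dimensions, the half-filled Mott phase contains the region

$$(1+o(1))\,2dt<\mu<U-(1+o(1))\,2dt .$$

This region opens when $U$ reaches the bandwidth $4dt$, up to a factor $1+o(1)$. The threshold proposed in [4] is thereby established asymptotically, with the necessary correction to the range of $\mu$, and the rigorous threshold of [5] is lowered by the factor $1+\sqrt2$. The estimate also covers pair correlations, arbitrary hopping phases and zero temperature.

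The point $U=4dt$ is not claimed to be a phase boundary. For uniform hopping, antiferromagnetism is expected to keep the gap open at all $U>0$. A proof of this would need information on the spin state, which the present expansion does not use.

## Appendix

We prove Lemma 2, writing $\mathcal N=\mathcal N_h$. Note that (17) implies $\|z_S^\alpha\|\le1$.

**Step 1: nearly commuting coefficients.** For every $g>1$ there is $\kappa>0$ with the following property. If Hermitian operators $C_0,\dots,C_3$ satisfy

$$\Big\|C_0+\sum_{\alpha=1}^3\nu_\alpha C_\alpha\Big\|\le1\quad(|\nu|\le1),\qquad\|[C_\alpha,C_{\alpha'}]\|\le\kappa,\tag{A.1}$$

then $\|\sum_{\alpha=0}^3C_\alpha\otimes\Sigma^\alpha\|\le g$.

Otherwise there is a sequence of counterexamples with $\kappa\to0$. Pass to the $C^*$-algebra of bounded sequences modulo null sequences, in which the norm is the limit superior. There the $C_\alpha$ commute. On their joint spectrum, (A.1) gives $|C_0|+(C_1^2+C_2^2+C_3^2)^{1/2}\le1$. Hence $\|\sum C_\alpha\otimes\Sigma^\alpha\|\le1$ in the quotient, a contradiction.

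**Step 2: removing the last vertex.** In dimension $n+1$, condition on the last inner vertex $S$. Then $\mathcal R$ is an average of products $\mathcal R'V_S$, times numbers of modulus at most 1. Here $\mathcal R'$ belongs to an $n$-cube and does not act on the qubit $S$. Absorbing phases into $\phi$, we get

$$\mathcal N(n+1)\le\sup\Big\|\sum_\alpha C_\alpha\otimes\Sigma^\alpha_S\Big\|,\qquad C_\alpha={\rm Re}\,\mathcal R'_{\phi,\,z_S^\alpha\psi},\tag{A.2}$$

where Re denotes the Hermitian part. By (17), $\|C_0+\sum_{\alpha\ge1}\nu_\alpha C_\alpha\|\le\mathcal N(n)$ for $|\nu|\le1$. In particular $\mathcal N(n+1)\le4\mathcal N(n)$. Since $\mathcal N(1)\le1$, the lemma holds for $g=4$ with $p=0$.

**Step 3: commutators.** Suppose that $n\ge64$ and $\mathcal N(k)\le\Gamma g^k$ for $k\le n$. Let $X=\mathcal R_{\phi\psi}$ belong to an $n$-cube, with $\|\phi\|,\|\psi\|\le1$. Layer $j$ consists of the subsets of size $j$. For each $1\le j\le n-1$ we decompose

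$$X=\sum_{|S|=j}\sum_\iota L_{S\iota}\,\Sigma_S^{\alpha(\iota)}\,M_{S\iota},\qquad\sum_\iota\|L_{S\iota}\|\|M_{S\iota}\|\le I_j,\tag{A.3}$$

where $L$ acts on the lower layers and $M$ on the higher ones.

A uniformly chosen path passes through $S$ with probability $\binom nj^{-1}$. Given this, its two parts are independent and uniform. Put $j'=\min\{j,n-j\}$. Expanding all vertices of the shorter part, including $S$, in Pauli matrices gives (A.3) with

$$I_j=2\cdot4^{j'}\,\Gamma g^n\binom nj^{-1}.\tag{A.4}$$

For $j\le n-2$ there is a second choice. Expand only $S$ and the next vertex $S'$, and insert an orthonormal basis $e_\iota$ of $\mathcal K$ between them. The Cauchy–Schwarz inequality gives

$$\sum_\iota\|z_S^\alpha e_\iota\|\,\|(z_{S'}^{\alpha'})^\dagger e_\iota\|\le h .$$

The two remaining factors are matrix elements for cubes of dimensions $j$ and $n-j-1$. Averaging over $S'$ gives (A.3) with

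$$I_j=64\,h\,\Gamma^2g^n\binom nj^{-1}.\tag{A.5}$$

Let $X'$ be a second such matrix element. Either of $X,X'$ may also be replaced by its adjoint. Define the bilinear product $X*_jX'$ by multiplying the tensor factors in layers up to $j$ in reverse order, and the others in the usual order. Then $X*_0X'=XX'$ and $X*_{n-1}X'=X'X$.

Different qubits in one layer commute, so (A.3) gives

$$X*_{j-1}X'-X*_jX'=\sum_{|S|=j}\sum_{\iota,\iota'}L'_{S\iota'}L_{S\iota}\,\big[\Sigma_S^{\alpha(\iota)},\Sigma_S^{\alpha(\iota')}\big]\,M_{S\iota}M'_{S\iota'} .$$

This has norm at most $2\binom njI_j^2$. Use (A.4) for $j'\le n/32$ and (A.5) otherwise. Since $\binom nj\ge(n/j')^{j'}\ge2^{j'}$, summing over $j$ yields

$$\frac{\|[X,X']\|}{(\Gamma g^n)^2}\le16\sum_{1\le k\le n/32}\Big(\frac{16k}{n}\Big)^k+2^{13}\,n\,(h\Gamma)^2\,2^{-n/32}.\tag{A.6}$$

The first term tends to zero as $n\to\infty$, by dominated convergence.

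**Step 4: lowering the growth rate.** Suppose that $\mathcal N(n)\le\Gamma'g'^{\,n}$ for all $n$, with $\Gamma'=(2h)^{p'}$. Let $1<g<g'\le ge^{1/200}$. Put

$$n_1=\lceil200\log(h\Gamma')\rceil+n_2,\qquad\Gamma=\Gamma'e^{n_1/200},$$

where $n_2\ge64$ will depend only on $g$. Then $\mathcal N(n)\le\Gamma g^n$ for $n\le n_1$.

For $n\ge n_1$ we have $(h\Gamma)^2\le e^{n/50}$. Since $(\log2)/32>1/50+1/900$, the second term of (A.6) is at most $2^{13}ne^{-n/900}$. Choose $n_2$ so that the right side of (A.6) is below the $\kappa$ of Step 1 for all $n\ge n_2$.

Assume inductively that the bound $\mathcal N(k)\le\Gamma g^k$ holds up to some $n\ge n_1$. The operators $C_\alpha/(\Gamma g^n)$ in (A.2) then satisfy (A.1). Step 1 gives $\mathcal N(n+1)\le\Gamma g^{n+1}$. The bound therefore holds for all $n$.

Finally, $\Gamma\le h\Gamma'^2e^{(n_2+1)/200}\le(2h)^p$, with $p$ independent of $h$. Starting from $g'=4$, finitely many repetitions reach any $g>1$. ∎
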